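\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ball}{\overline{\mathcal{B}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dH}{d_{\mathrm H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\textsc{Estimating the Fermat Distance-to-Measure:\\ a Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

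\begin{abstract}
The Fermat distance-to-measure is obtained by integrating a power of the distance-to-measure along paths.
Taupin and Chazal proved that its empirical version converges uniformly at rate $n^{-1/(2b)}$, up to a logarithm, for $(a,b)$-standard measures.
We give a short proof of this theorem, including its explicit dependence on the parameters.
The proof works with polygons and uses no geodesics: a double counting argument bounds the length of any polygon that no chord can improve.
It does not need the support to be connected or the mass parameter to be small.
A separate argument improves the rate to $(\log(n)/n)^{1/b}+n^{-1/2}$, which matches their minimax lower bound up to a logarithm.
\end{abstract}

\section{Introduction}

Fermat distances make travel cheap where data are dense, by integrating a negative power of a density along paths~\cite{HDH,GJS}.
To handle measures with no density, Taupin and Chazal~\cite{TC} integrate instead a power of the distance-to-measure (DTM) of Chazal, Cohen-Steiner and M\'erigot~\cite{CCM}.
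They call the result the Fermat distance-to-measure (FDTM).
Their main theorem bounds the uniform error made when the measure is replaced with the empirical measure of $n$ samples.

Their proof, the only one we know of, has four stages.
Minimizing geodesics are first shown to exist.
Their Euclidean length is then bounded by rerouting them through coverings of the sublevel sets of the DTM and erasing loops, with a separate treatment of the segments that leave the support.
Stability with respect to the support follows from a decomposition of geodesics into three types of sections.
Finally, the empirical DTM is controlled by the local empirical process estimates of~\cite{CMM}, which is where connectedness of the support is used.

The purpose of this paper is to prove the same theorem more simply.
We replace geodesics with \emph{taut} polygons, meaning those that cannot be made cheaper by deleting consecutive vertices.
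They exist because a finite set has a minimum, and their length is bounded by two applications of Fubini's theorem.
No path has to be rerouted, and edges inside and outside the support are treated alike.
Stability with respect to the support comes from keeping the first and last visit to the support in each of $k$ time intervals.
The only external theorem that we use is the Vapnik--Chervonenkis inequality.

Several ingredients are taken from~\cite{TC}: the splitting of the error into a measure term and a domain term, the mass bound~\eqref{eq:mass}, the comparison with shortcuts on a geometric sequence of scales, and the power inequality~\eqref{eq:power}.
So is the idea of moving a coarse polygon onto the sample, which is also found in the analysis of Isomap~\cite{BSLT}.
Expressing the error on the DTM through masses of balls follows~\cite{CFLMRW}, and the Hausdorff estimate for the sample is classical, see for instance~\cite{CR}.
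We reprove each of these in the form needed.

Section~\ref{sec:results} contains the definitions and statements.
The deterministic part of the proof is in Section~\ref{sec:stability} and the probabilistic part in Section~\ref{sec:estimation}.
Appendix~\ref{app:lipschitz} proves the faster rate and plays no role in the proof of the main theorem.

\section{Definitions and Overview of the Results}
\label{sec:results}

We fix $m\in(0,1]$, $p\ge1$, $q>0$ and a compact convex set $K\subset\RR^d$ of diameter $R>0$.
The set of probability measures supported in $K$ is $\cM_K$, and a \emph{domain} is a nonempty closed subset of $K$.
We write $\cB(x,r)$ and $\ball(x,r)$ for open and closed Euclidean balls, $\dH$ for the Hausdorff distance, $|\gamma|$ for the Euclidean length of a path, and $t_+=\max(t,0)$.
The norm $\|\cdot\|_{\infty,K}$ is the supremum over all points, or all pairs of points, of $K$.

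\subsection{The Fermat Distance-to-Measure}

The DTM of $\mu\in\cM_K$ is
\[
    d_\mu(x)=\Big(\frac1m\int_0^m\delta_{\mu,u}(x)^p\dd u\Big)^{1/p},
    \qquad\text{where}\qquad
    \delta_{\mu,u}(x)=\inf\{r>0:\mu(\cB(x,r))>u\}.
\]
For $u<1$ the function $\delta_{\mu,u}$ is $1$-Lipschitz and at most $R$ on $K$. The same then holds for $d_\mu$, by Minkowski's inequality.
Since $\delta_{\mu,u}$ is non-decreasing in $u$, we have $d_\mu^p\ge\frac12\delta_{\mu,m/2}^p$, so that $\delta_{\mu,m/2}\le2d_\mu$. Hence
\begin{equation}
    \label{eq:mass}
    \mu\big(\ball(x,2r)\big)\ge\frac m2\qquad\text{whenever}\qquad d_\mu(x)\le r.
\end{equation}

\begin{definition}[FDTM~\cite{TC}]
Let $F$ be a domain and $x,y\in K$.
A Lipschitz path from $x$ to $y$ is \emph{admissible} if it moves in one fixed direction on every open time interval during which it avoids $F$.
The set of these paths is $\Gamma_F(x,y)$.
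The \emph{cost} of a path and the FDTM are
\[
    D_\mu(\gamma)=\int_\gamma d_\mu^q
    \qquad\text{and}\qquad
    D_{\mu,F}(x,y)=\inf_{\gamma\in\Gamma_F(x,y)}D_\mu(\gamma),
\]
where the integral is with respect to arc length. We abbreviate $D_{\mu,\supp(\mu)}$ to $D_\mu$.
\end{definition}

Admissible paths stay in $K$ by convexity.
A \emph{polygon over $F$} is a polygonal path $[x_0,\dots,x_N]$ with $x_0,x_N\in K$ and all other vertices in $F$. It is always admissible.
A \emph{subpolygon} is obtained by deleting some vertices, possibly none, other than $x_0$ and $x_N$.

\medskip\noindent
\textit{Normalization.}
Dividing all lengths by $R$ divides the DTM by $R$ and the FDTM by $R^{q+1}$.
We therefore \textbf{assume that $R=1$}, except in the two convergence bounds \eqref{eq:main} and \eqref{eq:sharp} and their consequence~\eqref{eq:short}.
Then $d_\mu\le1$ on $K$, and $0\le D_{\mu,F}\le1$ because the segment $[x,y]$ is admissible.

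\subsection{Overview of the Results}

\subsubsection{Polygons of bounded length.}
The first result restricts the infimum to a family of short paths that does not depend on the measure.
Throughout, we let
\[
    \lambda=(72/m)^{q+2}.
\]

\begin{theorem}[Reduction to short polygons]
\label{thm:polygons}
For every $\mu\in\cM_K$, domain $F$ and $x,y\in K$,
\[
    D_{\mu,F}(x,y)=\inf\big\{D_\mu(P): P\text{ is a polygon over $F$ from $x$ to $y$ with }|P|\le\lambda\big\}.
\]
\end{theorem}

\subsubsection{Stability of the FDTM.}
Both stability properties follow quickly from this reduction.

\begin{theorem}[Stability]
\label{thm:stability}
Let $\mu,\nu\in\cM_K$ and let $F,G$ be domains. Then
\begin{equation}
    \label{eq:stab_measure}
    \|D_{\mu,F}-D_{\nu,F}\|_{\infty,K}\le\lambda\,\|d_\mu^q-d_\nu^q\|_{\infty,K}.
\end{equation}
If $d_\mu^q$ is $\kappa$-Lipschitz on $K$ with $\kappa\ge1$, then
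\begin{equation}
    \label{eq:stab_domain}
    \|D_{\mu,F}-D_{\mu,G}\|_{\infty,K}\le10\lambda\sqrt{\kappa\,\dH(F,G)}.
\end{equation}
\end{theorem}

\subsubsection{Empirical FDTM.}
Let $X_1,\dots,X_n$ be independent with law $\mu$, let $\XX_n=\{X_1,\dots,X_n\}$, and let $\hat\mu_n$ be their empirical measure.
The estimator of $D_\mu$ is $D_{\hat\mu_n}=D_{\hat\mu_n,\XX_n}$.

\begin{assumption}
\label{assum}
There are $a>0$, $b\ge1$ and $\sigma>0$ such that:
\begin{enumerate}[(i)]
    \item $\mu\in\cM_K$;
    \item $\mu$ is $(a,b)$-standard, that is, $\mu(\cB(x,r))\ge ar^b$ for all $x\in\supp(\mu)$ and $0<r\le a^{-1/b}$;
    \item $d_\mu\ge\sigma$ on $K$.
\end{enumerate}
\end{assumption}

\begin{theorem}[Convergence of the empirical FDTM]
\label{thm:main}
Under Assumption~\ref{assum}, for all $n\ge2$,
\begin{equation}
    \label{eq:main}
    \EE\|D_\mu-D_{\hat\mu_n}\|_{\infty,K}
    \le CR^{q+1}\left[
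        \frac{(R/\sigma)^{(1-q)_+/2}}{(Ra^{1/b})^{1/2}}\Big(\frac{\log n}{n}\Big)^{\frac1{2b}}
        +\frac{(R/\sigma)^{(p-q)_+}}{Ra^{1/b}}\sqrt{\frac dn}\,
    \right],
\end{equation}
where $C$ depends only on $m$, $p$ and $q$. In particular,
\begin{equation}
    \label{eq:short}
    \EE\|D_\mu-D_{\hat\mu_n}\|_{\infty,K}\le C'\,d\,R^{q+1}\,\frac{\log n}{n^{1/(2b)}},
\end{equation}
where $C'$ depends only on $m$, $p$, $q$, $R/\sigma$ and $Ra^{1/b}$.
\end{theorem}

Inequality~\eqref{eq:short} is the main theorem of Taupin and Chazal~\cite[Theorem 10]{TC}.
Inequality~\eqref{eq:main} contains the three cases of its detailed form~\cite[Theorem 15]{TC}, with $\sqrt d$ in place of $d\log n$ in the second term.
They assume in addition that $\supp(\mu)$ is connected and that $\frac1n\le m\le\frac12$.

\subsubsection{A faster rate.}
Taut polygons also bend little, and this removes the square root from~\eqref{eq:stab_domain}.

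\begin{theorem}[Lipschitz stability and faster rate]
\label{thm:sharp}
The right-hand side of~\eqref{eq:stab_domain} may be replaced with $7\lambda\kappa\,\dH(F,G)$.
Consequently, under Assumption~\ref{assum} and for all $n\ge2$,
\begin{equation}
    \label{eq:sharp}
    \EE\|D_\mu-D_{\hat\mu_n}\|_{\infty,K}
    \le C\,\frac{R^{q}}{a^{1/b}}\left[
        \Big(\frac R\sigma\Big)^{(1-q)_+}\Big(\frac{\log n}{n}\Big)^{\frac1b}
        +\Big(\frac R\sigma\Big)^{(p-q)_+}\sqrt{\frac dn}\,
    \right],
\end{equation}
where $C$ depends only on $m$, $p$ and $q$.
\end{theorem}

A minimax lower bound of order $n^{-\min(1/b,1/2)}$ is given in~\cite[Theorem 11]{TC}, where the optimal rate is left open.
As a function of $n$, the bound~\eqref{eq:sharp} matches it when $b<2$, and matches it up to a factor $(\log n)^{1/b}$ when $b\ge2$.

\section{Polygons and Stability Properties of the FDTM}
\label{sec:stability}

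In this section $\mu\in\cM_K$ is arbitrary and $g=d_\mu^q$.

\subsection{From Paths to Polygons}

Let $\omega(h)=\sup\{|g(z)-g(z')|:z,z'\in K,\ \|z-z'\|\le h\}$, which tends to $0$ with $h$.

\begin{lemma}
\label{lem:inscribe}
Let $\gamma\in\Gamma_F(x,y)$ have length $L$, and let $k\ge1$ be an integer.
There is a polygon $P$ over $F$ from $x$ to $y$, with at most $2k$ edges, such that
\[
    |P|\le L\qquad\text{and}\qquad D_\mu(P)\le D_\mu(\gamma)+L\,\omega(L/k).
\]
\end{lemma}

\begin{proof}
We may assume that $L>0$. Parameterize $\gamma$ by arc length and consider the closed set $T=\{0,L\}\cup\gamma^{-1}(F)$.
Cut $[0,L]$ into $k$ closed intervals of length $L/k$, and mark the first and last element of $T$ in each interval that meets $T$.
Let $P$ join the positions of $\gamma$ at the marked times, in order. It has at most $2k$ edges, and $|P|\le L$.

Let $s<t$ be consecutive marked times.
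If $(s,t)$ does not meet $T$, the arc $\gamma|_{[s,t]}$ is straight and coincides with its chord.
Otherwise, one of the $k$ intervals contains an element of $T\cap(s,t)$. Its first mark is at most $s$ and its last mark is at least $t$, so $t-s\le L/k$.
The arc and its chord then lie in a common subset of $K$ of diameter at most $L/k$, namely the convex hull of the arc, and the chord is not longer than the arc.
In both cases,
\[
    D_\mu([\gamma(s),\gamma(t)])\le D_\mu(\gamma|_{[s,t]})+(t-s)\,\omega(L/k).
\]
Summing over consecutive marked times gives the result.
\end{proof}

\subsection{Bounding the Length of Taut Polygons}

A polygon $[x_0,\dots,x_N]$ is \emph{taut} if $D_\mu([x_i,x_{i+1},\dots,x_j])\le D_\mu([x_i,x_j])$ for all $i<j$.
A cheapest subpolygon of any polygon is taut.
To bound the length, we attach to each edge a ball of mass at least $m/2$, and show that the edges whose ball contains a given point have bounded total length.

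\begin{lemma}
\label{lem:length}
Every taut polygon $P$ in $K$ satisfies $|P|\le\lambda$.
\end{lemma}

\begin{proof}
We ignore edges of length zero.
For an edge $e$, let $r_e\in[0,1]$ be a median of $d_\mu$ along $e$: each of the sets $A_e=e\cap\{d_\mu\le r_e\}$ and $e\cap\{d_\mu\ge r_e\}$ has length at least $|e|/2$.
By~\eqref{eq:mass} and Fubini's theorem,
\[
    \frac{|e|}2\cdot\frac m2
    \le\int_{A_e}\mu\big(\ball(x,2r_e)\big)\dd x
    =\int\big|A_e\cap\ball(z,2r_e)\big|\,\mu(\mathrm dz)
    \le4r_e.
\]
Thus $r_e>0$, and
\begin{equation}
    \label{eq:edge}
    |e|\le\frac{16}m\,r_e,\qquad D_\mu(e)\ge\frac12\,|e|\,r_e^q.
\end{equation}
Let $B_e$ be a closed ball of radius $2r_e$ centered at a point of $A_e$. By~\eqref{eq:mass}, $\mu(B_e)\ge m/2$.

Fix $z\in\RR^d$ and $r>0$. Let $E$ be the set of edges with $z\in B_e$ and $r/2<r_e\le r$, and suppose that it is nonempty.
Then $d_\mu(z)\le3r$, and by~\eqref{eq:edge} all edges of $E$ lie in $\ball(z,18r/m)$.
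This ball has diameter $36r/m$, and $d_\mu\le3r+18r/m\le36r/m$ on it.
So the chord from the start of the first edge of $E$ to the end of the last one costs at most $(36r/m)^{q+1}$.
As $P$ is taut,
\[
    \frac12\Big(\frac r2\Big)^q\sum_{e\in E}|e|\le\sum_{e\in E}D_\mu(e)\le\Big(\frac{36r}m\Big)^{q+1},
    \qquad\text{hence}\qquad
    \sum_{e\in E}|e|\le\Big(\frac{72}m\Big)^{q+1}r.
\]
Summing over $r=1,\frac12,\frac14,\dots$ and integrating in $z$, we obtain
\[
    \frac m2|P|\le\sum_e|e|\,\mu(B_e)=\int\sum_{e\,:\,z\in B_e}|e|\;\mu(\mathrm dz)\le2\Big(\frac{72}m\Big)^{q+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polygons}]
By Lemma~\ref{lem:inscribe} with $k\to\infty$, the infimum defining $D_{\mu,F}$ may be restricted to polygons over $F$.
Replace each of them with a cheapest subpolygon. This is a polygon over $F$ of no greater cost, and its length is at most $\lambda$ by Lemma~\ref{lem:length}.
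\end{proof}

\subsection{Stability of the FDTM}

For a segment $e=[u,v]$, let $\bar g(e)=\int_0^1g((1-t)u+tv)\dd t$, so that $D_\mu(e)=|e|\,\bar g(e)$.
If $g$ is $\kappa$-Lipschitz on $K$ and $e'$ is obtained from $e$ by moving each endpoint by at most $\epsilon$ within $K$, then
\begin{equation}
    \label{eq:move}
    |e'|\le|e|+2\epsilon\qquad\text{and}\qquad\bar g(e')\le\bar g(e)+\kappa\epsilon.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
By Theorem~\ref{thm:polygons}, $D_{\mu,F}(x,y)$ and $D_{\nu,F}(x,y)$ are infima over the same family of polygons.
On each of them the two costs differ by at most $\lambda\|d_\mu^q-d_\nu^q\|_{\infty,K}$. This proves~\eqref{eq:stab_measure}.

For~\eqref{eq:stab_domain}, let $\epsilon=\dH(F,G)$. We may assume that $0<\kappa\epsilon<1$, as the bound is trivial otherwise.
Take a polygon over $F$ from $x$ to $y$ of length at most $\lambda$.
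Lemma~\ref{lem:inscribe} turns it into one with at most $2k$ edges and length at most $\lambda$, at an extra cost of at most $\kappa\lambda^2/k$.
Now move each interior vertex to a nearest point of $G$.
By~\eqref{eq:move} and $\bar g\le1$, the cost of an edge $e$ grows by at most $\kappa\epsilon|e|+2\epsilon$.
Theorem~\ref{thm:polygons} therefore gives
\[
    D_{\mu,G}(x,y)\le D_{\mu,F}(x,y)+\frac{\kappa\lambda^2}k+\kappa\epsilon\lambda+4k\epsilon.
\]
Choose $k=\lceil\lambda\sqrt{\kappa/\epsilon}\,\rceil$. Since $\epsilon\le\kappa\epsilon\le\sqrt{\kappa\epsilon}$, the last three terms add up to at most $(6\lambda+4)\sqrt{\kappa\epsilon}\le10\lambda\sqrt{\kappa\epsilon}$.
The roles of $F$ and $G$ are symmetric.
\end{proof}

\section{Estimating the FDTM}
\label{sec:estimation}

From now on $\mu$ satisfies Assumption~\ref{assum}, $S=\supp(\mu)$ and $n\ge2$.
Almost surely $\XX_n\subset S$.
Every ball of radius $a^{-1/b}$ centered on $S$ has full mass, so
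\begin{equation}
    \label{eq:diam}
    \diam(S)\le a^{-1/b}.
\end{equation}

\subsection{Convergence of the DTM and of the Support}

We use the Vapnik--Chervonenkis inequality in the following form~\cite[Theorem 8.3.23]{V}: for a countable class $\mathcal A$ of measurable sets with VC dimension at most $v$, where $v\ge1$, one has $\EE\sup_{A\in\mathcal A}|\hat\mu_n(A)-\mu(A)|\le c\sqrt{v/n}$, with $c$ a universal constant.
Open balls are preimages of half-spaces of $\RR^{d+1}$ under $z\mapsto(z,\|z\|^2)$, so their VC dimension is at most $d+2$.
Each is an increasing union of balls with rational center and radius. Hence, for a universal constant $c_0$,
\begin{equation}
    \label{eq:vc}
    \Delta_n=\sup_{x,r}\big|\hat\mu_n(\cB(x,r))-\mu(\cB(x,r))\big|
    \qquad\text{satisfies}\qquad
    \EE\,\Delta_n\le c_0\sqrt{d/n}.
\end{equation}

\begin{lemma}
\label{lem:dtm}
$\displaystyle\EE\|d_\mu^p-d_{\hat\mu_n}^p\|_{\infty,K}\le\frac{c_0\,p}{m\,a^{1/b}}\sqrt{\frac dn}$.
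\end{lemma}

\begin{proof}
For any $\nu\in\cM_K$ and $r>0$, we have $\delta_{\nu,u}(x)\ge r$ if and only if $u\ge\nu(\cB(x,r))$. By Fubini's theorem,
\[
    m\,d_\nu(x)^p=\int_0^\infty p\,r^{p-1}\big(m-\nu(\cB(x,r))\big)_+\dd r.
\]
Let $x\in K$. The integrands for $\nu=\mu$ and $\nu=\hat\mu_n$ agree unless $r$ lies between the smallest and the largest distance from $x$ to a point of $S$.
This is a subinterval of $[0,1]$ of length at most $\diam(S)$, and on it the integrands differ by at most $p\Delta_n$.
We conclude with~\eqref{eq:diam} and~\eqref{eq:vc}.
\end{proof}

\begin{lemma}
\label{lem:hausdorff}
$\displaystyle\EE\,\dH(S,\XX_n)\le6\Big(\frac{\log n}{an}\Big)^{1/b}$.
\end{lemma}

\begin{proof}
Define $r$ by $ar^b=2\log(n)/n$, a number in $[\frac1n,1]$, and let $U=\{z\in S:\cB(z,r)\cap\XX_n=\emptyset\}$.
Then $\EE\,\mu(U)\le(1-ar^b)^n\le n^{-2}$.
If some $x\in S$ is at distance more than $2r$ from $\XX_n$, then $S\cap\cB(x,r)\subset U$ and $\mu(U)\ge ar^b\ge\frac1n$.
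By Markov's inequality this has probability at most $\frac1n$.
With~\eqref{eq:diam}, we get $\EE\,\dH(S,\XX_n)\le2r+a^{-1/b}/n\le3r$.
\end{proof}

\subsection{Convergence Rate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let first $R=1$.
Since $d_\mu$ is $1$-Lipschitz and takes values in $[\sigma,1]$ on $K$, the function $d_\mu^q$ is Lipschitz on $K$ with constant $\kappa=\max(q,1)\,\sigma^{-(1-q)_+}\ge1$.
Moreover, for $t\in[\sigma,1]$ and $s\in[0,1]$,
\begin{equation}
    \label{eq:power}
    |t^q-s^q|\le\kappa'\,|t^p-s^p|,\qquad\text{where}\qquad\kappa'=\max(q/p,1)\,\sigma^{-(p-q)_+}.
\end{equation}
For $q\ge p$ this is the mean value theorem. For $q<p$ it follows from $|1-v^q|\le|1-v^p|$ with $v=s/t$.
Theorem~\ref{thm:stability} and~\eqref{eq:power} yield
\begin{align}
    \|D_\mu-D_{\hat\mu_n}\|_{\infty,K}
    &\le\|D_{\mu,S}-D_{\mu,\XX_n}\|_{\infty,K}+\|D_{\mu,\XX_n}-D_{\hat\mu_n,\XX_n}\|_{\infty,K}\nonumber\\
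    &\le10\lambda\sqrt{\kappa\,\dH(S,\XX_n)}+\lambda\kappa'\,\|d_\mu^p-d_{\hat\mu_n}^p\|_{\infty,K}.
    \label{eq:split}
\end{align}
Taking expectations, Jensen's inequality and Lemmas~\ref{lem:dtm} and~\ref{lem:hausdorff} give~\eqref{eq:main}.
The case of general $R$ follows by scaling, which replaces $\sigma$ with $\sigma/R$ and $a$ with $aR^b$.
Finally, \eqref{eq:short} holds because $(\log(n)/n)^{1/(2b)}$ and $\sqrt{d/n}$ are both at most $2d\log(n)\,n^{-1/(2b)}$ when $n\ge2$ and $b\ge1$.
\end{proof}

\section{Conclusion}

The deterministic part of the proof uses only that the DTM is bounded, Lipschitz and satisfies the mass bound~\eqref{eq:mass}.
The ambient dimension enters through~\eqref{eq:vc} alone.
The lower bound $\sigma$ serves only to compare powers, and it is not needed when $q\ge p$.
We do not know whether the logarithm in~\eqref{eq:sharp} is necessary when $b\ge2$.

\appendix

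\section{Lipschitz Stability with respect to the Domain}
\label{app:lipschitz}

This appendix proves Theorem~\ref{thm:sharp}.
An error linear in the Hausdorff distance was obtained in~\cite{T} for paths confined to a set of positive reach, through a curvature bound on geodesics.
Here the domains are arbitrary.
We slide the vertices continuously from one domain to the other and follow the cost of the cheapest subpolygon.
The principle that total curvature controls the change in length of a displaced curve is classical, see for instance~\cite{CE}.

We keep $R=1$ and $g=d_\mu^q$, which is assumed $\kappa$-Lipschitz on $K$.

\begin{lemma}
\label{lem:bend}
Let $[u,v,w]$ be a taut polygon in $K$ whose two edges $e_1,e_2$ have lengths $\ell_1,\ell_2>0$ and unit directions $\tau_1,\tau_2$. With $g_i=\bar g(e_i)$,
\[
    \|g_1\tau_1-g_2\tau_2\|\le3\kappa(\ell_1+\ell_2).
\]
\end{lemma}

\begin{proof}
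Let $h=\ell_1+\ell_2$, $\theta=\|\tau_1-\tau_2\|$ and $g_0=\min(g_1,g_2)$.
The left-hand side is at most $g_0\theta+|g_1-g_2|$, and $|g_1-g_2|\le\kappa h$.
So it suffices to prove that $g_0\theta\le2\kappa h$, and we may assume that $\theta>0$.

Move $v$ to the point $v^*=(\ell_2u+\ell_1w)/h$ of the chord $[u,w]$.
The displacement is $\eta=\|v-v^*\|=\ell_1\ell_2\theta/h>0$, and both edge lengths are multiplied by $\rho=\|w-u\|/h\le1$.
From $\|w-u\|^2=h^2-\ell_1\ell_2\theta^2$ we get $1-\rho\ge(1-\rho^2)/2=\eta\theta/(2h)$.
By tautness and~\eqref{eq:move},
\[
    g_1\ell_1+g_2\ell_2\le D_\mu([u,v^*,w])\le\rho\,(g_1\ell_1+g_2\ell_2)+\kappa\eta h.
\]
Hence $g_0\eta\theta/2\le(1-\rho)g_0h\le\kappa\eta h$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\epsilon=\dH(F,G)$, let $x\ne y$ be points of $K$, and let $P$ be a polygon over $F$ from $x$ to $y$.
Move each interior vertex at constant velocity so that it reaches a nearest point of $G$ at time $1$.
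This defines polygons $P_t$ in $K$ for $t\in[0,1]$.
Let $\varphi(t)$ be the least cost of a subpolygon of $P_t$.
As a minimum of finitely many continuous functions, $\varphi$ is continuous. Moreover $\varphi(0)\le D_\mu(P)$ and $\varphi(1)\ge D_{\mu,G}(x,y)$.

Fix $t<1$, and among the cheapest subpolygons of $P_t$ let $Q$ have the fewest vertices.
Then $Q$ is taut and has no edge of length zero.
For $1\le j\le J$, denote by $\ell_j$, $\tau_j$ and $g_j$ the length, the unit direction and the value of $\bar g$ of its $j$-th edge.
Its vertices have velocities $\xi_0,\dots,\xi_J$, with $\|\xi_j\|\le\epsilon$ and $\xi_0=\xi_J=0$.
At time $t+s$, with $s>0$ small, the $j$-th edge has length $\ell_j+s\langle\tau_j,\xi_j-\xi_{j-1}\rangle+o(s)$, and by~\eqref{eq:move} its value of $\bar g$ is at most $g_j+\kappa\epsilon s$.
Summing by parts, and then using Lemmas~\ref{lem:bend} and~\ref{lem:length},
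\[
    \limsup_{s\downarrow0}\frac{\varphi(t+s)-\varphi(t)}s
    \le\sum_{j=1}^{J-1}\langle g_j\tau_j-g_{j+1}\tau_{j+1},\xi_j\rangle+\kappa\epsilon|Q|
    \le7\kappa\epsilon|Q|\le7\lambda\kappa\epsilon.
\]
Since $\varphi$ is continuous and this holds at every $t\in[0,1)$, it follows that $\varphi(1)\le\varphi(0)+7\lambda\kappa\epsilon$.
Taking the infimum over $P$ gives $D_{\mu,G}(x,y)\le D_{\mu,F}(x,y)+7\lambda\kappa\epsilon$ by Theorem~\ref{thm:polygons}.
The reverse inequality is symmetric, and both distances vanish when $x=y$.

The first term of~\eqref{eq:split} may therefore be replaced with $7\lambda\kappa\,\dH(S,\XX_n)$.
Lemmas~\ref{lem:dtm} and~\ref{lem:hausdorff} and scaling then give~\eqref{eq:sharp}.
\end{proof}

\end{document}
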